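\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,fullpage}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\DD}{{\cal D}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\re}{\rightsquigarrow}

\begin{document}
\title{Dynamic DFS in Directed Acyclic Graphs: subquadratic worst case update time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A depth first search (DFS) tree of a directed graph on $n$ vertices can be computed from scratch in $O(n^2)$ time. In undirected graphs the tree can be updated much faster after an edge insertion or deletion. In dense directed graphs no fully dynamic algorithm was known to be polynomially faster than recomputation, even for a directed acyclic graph (DAG). We obtain the following randomized results.
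\begin{enumerate}
\item {\em Fully dynamic DFS tree in a DAG}: A DFS tree from any chosen root can be reported after each edge update in $O(n^{1.529})$ worst case time against an oblivious adversary, and in $O(n^{1.725})$ worst case time against an adaptive adversary.
\item {\em Fully dynamic DFS tree in graphs with cycles}: The same bounds hold for reducible flow graphs with a fixed root. The update time is polynomially subquadratic in every directed graph whose strongly connected components have at most $n^{1-\epsilon}$ vertices.
\item {\em Fault tolerant DFS tree}: A data structure of size $\tO(n^2)$\footnote{$\tO(\cdot)$ suppresses factors polylogarithmic in $n$.} reports a DFS tree of a DAG after any $k$ failures in $\tO(nk^{1.373})$ time.
\end{enumerate}
The first bound equals that of Sankowski's algorithm for maintaining only the set of vertices reachable from the root. The second improves the $O(n^{1.765})$ bound of Karczmarz and Sankowski for reporting an arbitrary reachability tree.
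\end{abstract}

\section{Introduction}

Depth first search underlies the classical linear time algorithms for directed graphs, among them those for strongly connected components \cite{Tar72}, topological sorting and dominators. Let $G=(V,E)$ be a directed graph with $n$ vertices and $m$ edges. A DFS traversal from a root $s$ produces an ordered tree that spans the vertices reachable from $s$. The traversal may scan the outgoing edges of a vertex in any order, so a graph usually has many DFS trees. We are content with any one of them.

In the {\em fully dynamic} problem, edges are inserted and deleted online, and a DFS tree has to be reported after every update. In the {\em fault tolerant} problem, the graph is preprocessed once, and a query asks for a DFS tree of the graph without a given set of edges or vertices. In both problems the goal is to beat recomputation, which takes $\Theta(n^2)$ time in a dense graph. An adversary is {\em oblivious} if it fixes the updates in advance, and {\em adaptive} if it may look at the trees reported so far.

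\subsection{Existing results on dynamic DFS}

For undirected graphs, Baswana, Chaudhury, Choudhary and Khan \cite{BCCK} gave a fully dynamic algorithm with $\tO(\sqrt{mn})$ worst case update time, and a fault tolerant structure with $\tO(nk)$ query time. Their logarithmic factors were later reduced \cite{CDWZZ,BGT}. These algorithms reroot subtrees by reversing tree paths, which is impossible in a directed graph.

For directed graphs, the nontrivial bounds are partially dynamic and amortized. Franciosa, Gambosi and Nanni \cite{FGN} maintain a DFS tree of a DAG under insertions in $O(mn)$ total time. Baswana and Choudhary \cite{BC} do so under deletions in $O(mn\log n)$ expected total time. Baswana, Goel and Khan \cite{BGK} study the incremental problem further. Yang et al.\ \cite{Yang} give practical fully dynamic algorithms that do not improve on recomputation in the worst case.

Weaker objects can be maintained with algebraic methods. Demetrescu and Italiano \cite{DI} obtained subquadratic update time for reachability in DAGs, and Sankowski \cite{San} did so for all directed graphs. With the matrix multiplication bounds of \cite{LU}, his algorithm maintains the vertices reachable from a root in $O(n^{1.529})$ time. The work closest to ours is that of Karczmarz and Sankowski \cite{KS}. In a DAG, against an adaptive adversary, they report a single path in $O(n^{1.529})$ time and a reachability tree in $O(n^{1.765})$ time. In a reachability tree of a DAG every vertex may pick any reachable in-neighbor as its parent. In a DFS tree these choices constrain one another. To our knowledge the following question has remained open.
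\begin{itemize}
\item Can a DFS tree of a directed graph, or even of a DAG, be maintained under edge insertions and deletions in $O(n^{2-\epsilon})$ time per update?
\end{itemize}
We answer it affirmatively for DAGs, and more generally unless some strongly connected component has $n^{1-o(1)}$ vertices. That last case remains open.

\subsection{Our results}

Let $\omega<2.373$ be a constant such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ time. For a set $U$ of edge insertions and deletions, $G+U$ denotes the updated graph. We write $\sigma$ for an upper bound on the size of every strongly connected component (SCC) of the current graph. Thus $\sigma=1$ for a DAG.

\begin{theorem}\label{thm:batch}
A directed graph can be preprocessed in $\tO(n^\omega)$ time into a data structure of size $\tO(n^2)$ with the following property. For any fixed set $U$ of $k\le n$ edge updates and any root, a DFS tree of $G+U$ is reported with high probability in $\tO(nk^{\omega-1}+nk\sigma)$ time.
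\end{theorem}

\begin{theorem}\label{thm:dyn}
After polynomial preprocessing, an edge update can be processed, and a DFS tree from any chosen root reported, within the following worst case time.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
{\bf Adversary} & {\bf DAG} & {\bf SCCs of size at most $\sigma$}\\\hline
Oblivious & $O(n^{1.529})$ & $\tO\big(n^2(\sigma/n)^{0.385}\big)$\\\hline
Adaptive & $O(n^{1.725})$ & $\tO\big(n^2(\sigma/n)^{0.238}\big)$\\\hline
\end{tabular}
\end{center}
For any polynomial number of updates, all reported trees are correct with high probability.
\end{theorem}

These bounds beat recomputation only when the graph is sufficiently dense. They are incomparable with the amortized bounds of \cite{FGN,BC}, which allow one kind of update. Fast matrix multiplication is essentially unavoidable here (Section \ref{sec:lower}).

\subsection{Applications of fully dynamic DFS}

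The bounds for DAGs extend to switching vertices on and off, and to reducible flow graphs. In DAGs and reducible flow graphs, the dominator tree can be reported within the same time.

\subsection{Main Idea}

We follow the plan of Baswana et al.\ \cite{BCCK}. Their {\em components property} says that, of all edges from the current DFS path into an unvisited component, only one with the lowest endpoint matters. They attach whole paths to the tree and replace the adjacency lists on each path by short {\em reduced} lists. These lists come from a data structure built for an older version of the graph, which is periodically rebuilt in the background.

We prove a directed version of this property. Suppose the traversal has walked down a chain of SCCs. For each remaining vertex $w$, only the first edge that leaves the chain and can reach $w$ matters. These edges form the reduced adjacency lists. They also split the remaining vertices into parts, and reachability inside a part is the same as in the whole graph. So the recursion never needs reachability in a subgraph, and one old data structure serves all recursive calls. A chain through vertices with many descendants makes every part smaller by a constant factor. Such separator paths were used for parallel DFS by Kao \cite{Kao} and by Aggarwal, Anderson and Kao \cite{AAK}.

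Finding the first useful edge is a minimum witness problem, and we solve it on top of Sankowski's lazy matrix inverse \cite{San}. Since any DFS tree will do, we may order the edges at random. The first witness can then be isolated with polylogarithmically many matrices, by combining random ranks \cite{Coh} with witness sampling \cite{Sei}. Against an adaptive adversary we use a fixed order cut into blocks, as in \cite{CKL,KS}. Prefix sums of the low rank corrections let us search inside a block cheaply.

Section \ref{sec:prelim} proves the directed components property, and Section \ref{sec:algo} reduces DFS to two kinds of queries. Section \ref{sec:ds} shows how to answer them. Sections \ref{sec:ft} and \ref{sec:dyn} prove the two theorems. Applications and lower bounds follow in Sections \ref{sec:app} and \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

The vertex set is $V=\{1,\dots,n\}$. The graph has no loops or parallel edges, and we store its adjacency matrix. High probability means $1-n^{-c}$ for any desired constant $c$. We put $t=\lceil C\log n\rceil$ for a large constant $C$.

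A DFS traversal keeps a stack, which initially holds the root, and makes two kinds of moves. It may follow an edge from the top vertex to an unvisited vertex and push that vertex. It may {\em finish} (pop) the top vertex, provided that this vertex has no unvisited out-neighbor. It ends when the stack is empty. The followed edges form the DFS tree. We use the following notation.
\begin{itemize}
\item $u\re w$: there is a path, possibly empty, from $u$ to $w$ in the current graph. We use the same symbol for SCCs.
\item $\prec$: a fixed total order on $V$, chosen in Section \ref{sec:ds}.
\item An {\em exit} of an SCC $K$ is an edge $(v,c)$ with $v\in K$ and $c\notin K$. Its tail is $v$ and its head is $c$.
\end{itemize}

\begin{definition}[Instance]
A set $S\subseteq V$ is convex if $a,b\in S$ and $a\re x\re b$ imply $x\in S$. A pair $(u,S)$ is an instance if $S$ is convex, $u\in S$, and $u\re w$ for all $w\in S$.
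\end{definition}
A convex set is a union of SCCs. If $S$ is the set of vertices reachable from $s$, then $(s,S)$ is an instance, and a DFS traversal of $G[S]$ from $s$ is also one of $G$.

\begin{definition}[Entry edge]
Let $K$ be an SCC whose vertices are listed as $v_1,\dots,v_d$. Order its exits $(v_j,c)$ by $j$, and then by $\prec$ on $c$. If $w\notin K$ and $K\re w$, the entry edge of $w$ from $K$ is the first exit $(v_j,c)$ with $c\re w$.
\end{definition}

Our data structure $\DD$ supports two queries.
\begin{enumerate}
\item $Reach(u,w)$: decide whether $u\re w$.
\item $Entry(K,X)$: given a listed SCC $K$ and a set $X$ of vertices outside $K$ that are reachable from $K$, return the entry edge of every $w\in X$. We require that the heads of these edges all lie in $X$.
\end{enumerate}

\subsection{Properties of a DFS traversal}\label{sec:prop}

Let $(u,S)$ be an instance. Let $K_0,\dots,K_L\subseteq S$ be distinct SCCs such that $u\in K_0$ and there is an edge from $K_i$ to $K_{i+1}$ for every $i<L$. We call this a {\em chain}, and put $Z=K_0\cup\dots\cup K_L$. A DFS traversal of $G[Z]$ from $u$ is {\em descending} if, for every $i<L$, it finishes all of $K_{i+1}$ before any vertex of $K_i$. Fix such a traversal, and list each $K_i$ in finishing order.

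For $w\in S\setminus Z$, let $level(w)$ be the largest $i$ with $K_i\re w$. Let $e(w)$ be the entry edge of $w$ from $K_{level(w)}$. For an edge $e$, put
\[S(e)=\{w\in S\setminus Z: e(w)=e\}.\]
The {\em reduced adjacency list} of $v\in Z$ consists of the edges $e=(v,c)$ with $S(e)\neq\emptyset$, sorted by $\prec$ on $c$.

\begin{lemma}[Directed components property]\label{lem:comp}
\mbox{}
\begin{enumerate}
\item[(a)] If $e=(v,c)$ and $S(e)\ne\emptyset$, then $(c,S(e))$ is an instance.
\item[(b)] Modify the descending traversal as follows. Just before finishing $v$, go through its reduced adjacency list. For each edge $e=(v,c)$ in it, follow $e$ and perform any DFS traversal of $G[S(e)]$ from $c$. The result is a DFS traversal of $G[S]$ from $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the edges from $Z$ to $S\setminus Z$ by the finishing time of the tail, and then by $\prec$ on the head. We first establish three facts about a vertex $w\in S\setminus Z$ of level $i$.

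(F1) {\em If $w\re K_j$, then $j>i$.} Otherwise $K_j\re K_i\re w\re K_j$, which puts $w$ in $K_j$.

(F2) {\em The edge $e(w)$ is the first edge $(v,c)$ from $Z$ to $S\setminus Z$ with $c\re w$.} Consider an exit $(v,c)$ of $K_i$ with $c\re w$. By convexity $c\in S$. If $c$ were in some $K_j$, then $j>i$, contrary to the definition of the level. So every such exit goes from $Z$ to $S\setminus Z$. Conversely, an edge $(v,c)$ from $Z$ to $S\setminus Z$ with $c\re w$ is an exit of some $K_j$ with $j\le i$. Those with $j<i$ come later than those with $j=i$, because the traversal is descending.

(F3) {\em If $w\re w'$ and $w'\in S\setminus Z$, then $e(w')\le e(w)$.} This is immediate from (F2).

For (a), take $w\in S(e)$. Fact (F2) gives $c\in S\setminus Z$ and $e(c)\le e$, and (F3) gives $e=e(w)\le e(c)$. Hence $c\in S(e)$. By definition $c$ reaches all of $S(e)$. For convexity, let $w\re x\re w'$ with $w,w'\in S(e)$. Then $x\in S$. If $x\in K_j$, then (F1) gives $level(w)<j\le level(w')$. This is impossible, since $w$ and $w'$ have the same entry edge. So $x\in S\setminus Z$, and (F3) gives $e\le e(x)\le e$.

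For (b), note that $Z$ and the sets $S(e)$ partition $S$, and that the sets $S(e)$ are traversed in increasing order of $e$. So every followed edge leads to an unvisited vertex. It remains to check that no vertex is finished while it has an unvisited out-neighbor in $S$.

Suppose $v\in Z$ is being finished. Its out-neighbors in $Z$ have been visited by the descending traversal. An out-neighbor $c\in S\setminus Z$ has $e(c)\le (v,c)$ by (F2), so it has been visited too.

Suppose $w\in S(e)$ is being finished. Its out-neighbors in $S(e)$ have been visited by the traversal of $G[S(e)]$. Any other out-neighbor in $S\setminus Z$ lies in a set $S(e')$ with $e'<e$, by (F3). An out-neighbor in $Z$ lies in a component $K_j$ with $j>level(w)$, by (F1). That component was finished before $e$ was followed.
\end{proof}

\section{Computing a DFS tree from queries}\label{sec:algo}

\subsection{The algorithm}

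Procedure DFS$(u,S)$ takes an instance and returns a DFS tree of $G[S]$ rooted at $u$. The first call is made with the root $s$ and the set of vertices reachable from it, which we find with $n$ $Reach$ queries.

\begin{enumerate}
\item {\bf Find the heavy vertices.} Draw $t$ independent uniform samples from $S$. A vertex of $S$ is {\em heavy} if it reaches at least half of the samples. In particular, $u$ is heavy.

\item {\bf Grow a maximal chain.} Keep a list $z_0,\dots,z_L$, initially just $z_0=u$, in which $z_i\re z_{i+1}$ and $z_{i+1}\not\re z_i$. For each heavy vertex $x$, find by binary search the largest $i$ with $z_i\re x$. Insert $x$ after $z_i$ if $x\not\re z_i$ and either $i=L$ or $x\re z_{i+1}$. At the end, let $K_i$ be the SCC of $z_i$.

\item {\bf Compute the levels.} For each $w\in S$, find by binary search the largest $i$ with $z_i\re w$. If $w\re z_i$, put $w$ in $K_i$. Otherwise $level(w)=i$, and we put $w$ in a set $X_i$.

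\item {\bf Traverse the chain.} For each $i<L$, find an edge $(y_i,x_{i+1})$ from $K_i$ to $K_{i+1}$ by trying all pairs. Put $x_0=u$. Let $H$ consist of these edges and the graphs $G[K_i]$. Perform a DFS traversal of $H$ that begins by following a simple path from $x_0$ to $x_L$.

\item {\bf Build the reduced lists and recurse.} List each $K_i$ in finishing order and call $Entry(K_i,X_i)$. For each $e=(v,c)$ with $S(e)\neq\emptyset$, call DFS$(c,S(e))$. Combine the trees as in Lemma \ref{lem:comp}(b).
\end{enumerate}

\subsection{Correctness}

\begin{lemma}\label{lem:chain}
The components $K_0,\dots,K_L$ form a chain, and every heavy vertex reachable from $K_L$ lies in $K_L$. Step 4 gives a descending traversal of $G[Z]$.
\end{lemma}
\begin{proof}
Call two vertices comparable if one reaches the other. A heavy vertex that is not inserted in Step 2 either lies in the SCC of a listed vertex or is incomparable with a listed vertex. Listed vertices are never removed. So a heavy vertex that is comparable with all of the final $z_0,\dots,z_L$ lies in $Z$. This proves the claim about $K_L$.

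Consider a vertex on a path from $z_i$ to $z_{i+1}$. It lies in $S$ by convexity, it is heavy because it reaches $z_{i+1}$, and it is comparable with every $z_j$. So it lies in $Z$, and therefore in $K_i\cup K_{i+1}$. Hence some edge goes from $K_i$ to $K_{i+1}$.

The initial path of Step 4 passes through $x_0,\dots,x_L$ in order. When $x_{i+1}$ is pushed, nothing has been finished and the rest of $K_{i+1}$ is unvisited. So all of $K_{i+1}$ is finished no later than $x_{i+1}$. No vertex of $K_i$ is finished in the meantime, because $x_{i+1}\not\re K_i$. Finally, an edge of $G[Z]$ outside $H$ goes from some $K_i$ to some $K_j$ with $j>i$. Its head is therefore finished before its tail, so the traversal is valid in $G[Z]$.
\end{proof}

By Lemma \ref{lem:comp}(a), the head of $e(w)$ lies in $S(e(w))$, and so has the same level as $w$. Thus the calls $Entry(K_i,X_i)$ meet our requirement, and the recursive calls receive instances. Lemma \ref{lem:comp}(b) and induction on $|S|$ show that the output is a DFS tree.

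\subsection{Time complexity analysis}

\begin{lemma}\label{lem:bal}
With high probability, $|S(e)|\le 2|S|/3$ for every $e$.
\end{lemma}
\begin{proof}
Fix $x\in S$. By Hoeffding's inequality, with probability at least $1-2\exp(-t/18)$, the fraction of the samples reached by $x$ is within $1/6$ of the fraction of $S$ reached by $x$. So with high probability every heavy vertex reaches at least $|S|/3$ vertices of $S$, and every other vertex of $S$ reaches at most $2|S|/3$.

Let $e=(v,c)$ with $v\in K_i$ and $S(e)\ne\emptyset$. If $i<L$, the heavy vertex $z_{i+1}$ reaches no vertex of $S(e)$. If $i=L$, then $c$ is not heavy by Lemma \ref{lem:chain}, and $c$ reaches all of $S(e)$. The bound follows in both cases.
\end{proof}

The recursion therefore has depth $O(\log n)$. We abort if Lemma \ref{lem:bal} fails, so the time bound holds in the worst case. The sets $S$ at any one depth are disjoint. Steps 1--3 make $O(|S|\log n)$ $Reach$ queries, with the list kept in a balanced search tree. Step 4 takes time $O(\sum_i|K_i|^2+\sum_{i<L}|K_i||K_{i+1}|)=O(\sigma|S|)$. We have proved the following.

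\begin{theorem}\label{thm:reduce}
With high probability, a DFS tree from any root can be computed using $O(n\log^2n)$ $Reach$ queries, $Entry$ queries with $\sum(|K|+|X|)=O(n\log n)$, and $\tO(n\sigma)$ further time.
\end{theorem}

\section{Data Structure}\label{sec:ds}

We work modulo a prime $p=n^{\Theta(1)}$ with a large constant exponent. When an edge $(v,c)$ appears, it receives two independent uniform weights $A[v,c],B[v,c]\in\mathbb{F}_p$. Both entries are zero for a non-edge. Let $\Phi$ be a family of $\tau$ functions $V\to\mathbb{F}_p$ that contains the constant function $\mathbf 1$. We specify it below. Define
\[
R=(I-A)^{-1},\qquad T_\phi[v,w]=\sum_c B[v,c]\,\phi(c)\,R[c,w]\quad(\phi\in\Phi).
\]
The first part of the next lemma is due to Sankowski \cite{San}.

\begin{lemma}\label{lem:generic}
Fix a graph. Each of the following holds with probability $1-O(n^3/p)$.
\begin{enumerate}
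\item[(a)] The matrix $I-A$ is invertible, all edge weights are nonzero, and for all $u,w$ we have $R[u,w]\ne0$ exactly when $u\re w$.
\item[(b)] For a fixed edge set $F$ and vertex $w$, the sum $\sum_{(v,c)\in F}B[v,c]R[c,w]$ is nonzero exactly when the head of some edge of $F$ reaches $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard the weights in $A$ as variables. The polynomial $\det(I-A)$ has constant term $1$. As a power series, $R[u,w]$ is the sum of the monomials of all walks from $u$ to $w$. The monomial of a simple path occurs exactly once in this sum. So the polynomial $\det(I-A)R[u,w]$ is nonzero exactly when $u\re w$. All these polynomials have degree at most $n$, and (a) follows from the Schwartz--Zippel lemma.

For (b), fix a matrix $A$ that satisfies (a). The sum is a linear form in the weights $B[v,c]$, and it is a nonzero form exactly when some head reaches $w$. A nonzero form vanishes with probability $1/p$.
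\end{proof}

In the rest of this section we assume that these conclusions hold whenever we use them. Section \ref{sec:prob} justifies this.

\subsection{Reading entries after updates}

The matrices of the current graph are not stored in full. Instead, $\DD$ consists of three parts.
\begin{enumerate}
\item The matrices $R^0$ and $T^0_\phi$ of an earlier graph, called the {\em base}.
\item The $q\le 2k$ {\em pending} updates made since then. Update $h$ concerns an edge $(x_h,y_h)$. It adds $\alpha_h$ to $A[x_h,y_h]$ and $\beta_h$ to $B[x_h,y_h]$.
\item The rows $R[y_h,\cdot]$ of the {\em current} matrix $R$, for $h=1,\dots,q$.
\end{enumerate}
Let $A^0,B^0$ be the weight matrices of the base, and let $\Delta=A-A^0$. Since $(I-A^0)R=I+\Delta R$, we have $R=R^0+R^0\Delta R$. Multiply this on the left by $B^0\,\mathrm{diag}(\phi)$, and add the contribution of $B-B^0$. In terms of entries, the two identities read
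\begin{align}
R[v,w]&=R^0[v,w]+\sum_{h=1}^q R^0[v,x_h]\,\alpha_h\,R[y_h,w],\label{eq:R}\\
T_\phi[v,w]&=T^0_\phi[v,w]+\sum_{h=1}^q\Big(T^0_\phi[v,x_h]\,\alpha_h+[v=x_h]\,\beta_h\,\phi(y_h)\Big)R[y_h,w].\label{eq:T}
\end{align}
So any entry of $R$ or $T_\phi$ can be read in $O(k)$ time. In particular, a $Reach$ query takes $O(k)$ time.

\subsection{Finding the tail of an entry edge}

Consider a query $Entry(K,X)$, where $K$ is listed as $v_1,\dots,v_d$. We first compute $g_j(c)=\sum_{i\le j}B[v_i,c]$ for all $j\le d$ and $c\in K$, in $O(d^2)$ time. For each $w\in X$, we read the entries $T_{\mathbf 1}[v,w]$ and $R[v,w]$ for all $v\in K$, in $O(dk)$ time.

Let $F_j$ be the set of exits whose tail is among $v_1,\dots,v_j$. Subtracting the edges inside $K$ gives
\[
\sum_{(v,c)\in F_j}B[v,c]R[c,w]=\sum_{i\le j}T_{\mathbf 1}[v_i,w]-\sum_{c\in K}g_j(c)R[c,w].
\]
The right side can be evaluated in $O(d)$ time. By Lemma \ref{lem:generic}(b), a binary search on $j$ finds the tail $v$ of the entry edge of $w$.

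It remains to find the head. It is the $\prec$-first element of the nonempty set
\[W(v,w)=\{c:\ (v,c)\mbox{ is an exit of the SCC of $v$, and } c\re w\}.\]
For any $\phi\in\Phi$, we can evaluate in $O(k+d)$ time the quantity
\begin{equation}\label{eq:E}
E_\phi=T_\phi[v,w]-\sum_{c\in K}B[v,c]\phi(c)R[c,w]=\sum_{c\in W(v,w)}B[v,c]\phi(c)R[c,w].
\end{equation}
We give two ways of choosing $\prec$ and $\Phi$.

\subsection{Finding the head with random priorities}\label{sec:rand}

Let $\prec$ be a uniformly random order. For $i=0,\dots,\lceil\log_2n\rceil$, let $V_i$ consist of the first $\min(2^i,n)$ vertices in this order. For each $i$, draw $t^2$ independent {\em test sets}, each containing every vertex of $V_i$ independently with probability $1/t$. For every test set $Y$, put in $\Phi$ its indicator function $\phi_Y$ and the function $\psi_Y(c)=c\cdot\phi_Y(c)$. Then $\tau=O(\log^3n)$.

\begin{lemma}\label{lem:iso}
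Let $W\subseteq V$ be a fixed nonempty set, and let $c^*$ be its $\prec$-first element. With high probability, some test set $Y$ satisfies $Y\cap W=\{c^*\}$.
\end{lemma}
\begin{proof}
Given $V_i$, the set $V_{i-1}$ is a uniformly random subset of $V_i$ of a fixed size, which is at least $|V_i|/2$. So if $|W\cap V_i|>t$, then $V_{i-1}$ misses $W$ with probability at most $2^{-t}$. Let $i$ be the least index for which $V_i$ meets $W$. A union bound shows that $|W\cap V_i|\le t$ with high probability. Also $c^*\in V_i$. Each test set drawn from $V_i$ then isolates $c^*$ with probability at least $\frac1t(1-\frac1t)^{t-1}\ge\frac1{3t}$. All $t^2$ of them fail with probability at most $\exp(-t/3)$.
\end{proof}

For each test set $Y$ with $E_{\phi_Y}\ne0$, we form the candidate $c=E_{\psi_Y}/E_{\phi_Y}$. We keep it if $c$ is a vertex, $(v,c)$ is an exit of $K$, and $Reach(c,w)$ holds. We return the $\prec$-first candidate that is kept.

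Every kept candidate belongs to $W(v,w)$. If $Y\cap W(v,w)=\{c^*\}$, then by (\ref{eq:E}) and Lemma \ref{lem:generic}(a) we have $E_{\phi_Y}\neq0$, and the candidate is $c^*$. So the answer is correct whenever Lemma \ref{lem:iso} holds for $W(v,w)$. The time is $\tO(k+d)$ for each $w$.

\subsection{Finding the head with blocks}\label{sec:block}

Let $\prec$ be the order $1,\dots,n$, and cut it into $\tau=\lceil n/D\rceil$ blocks of at most $D$ consecutive vertices. Let $\Phi=\{\phi_1,\dots,\phi_\tau\}$, where $\phi_j$ is the indicator function of the first $j$ blocks. By Lemma \ref{lem:generic}(b), a binary search on $E_{\phi_j}$ finds the block that contains the head for $w$.

Now group the vertices of $X$ by their tail and block. Consider a group $X'$ with tail $v$. Let $c_1<\dots<c_r$ be those vertices of $X'$ that lie in its block and are out-neighbors of $v$. Note that $r\le\min(D,|X'|)$.

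We claim that the head for $w\in X'$ is the first $c_i$ that reaches $w$. Let $e=(v,c)$ be the entry edge of $w$. Then $c\in X$, by the requirement on $Entry$ queries. The entry edge of $c$ is also $e$, since an earlier exit that reaches $c$ would reach $w$. So $c\in X'$, and $c$ is one of the $c_i$. All the edges $(v,c_i)$ are exits, so no earlier $c_i$ reaches $w$. This proves the claim.

For the whole group, compute the prefix sums
\[\gamma_{\ell,h}=\sum_{i\le\ell}B[v,c_i]R^0[c_i,x_h]\alpha_h\qquad(\ell\le r,\ h\le q).\]
This takes $O(rk)=O(|X'|k)$ time. By (\ref{eq:R}),
\[
\sum_{i\le\ell}B[v,c_i]R[c_i,w]=\sum_{i\le\ell}B[v,c_i]R^0[c_i,w]+\sum_{h=1}^q\gamma_{\ell,h}R[y_h,w].
\]
For a given $w$, the first sum on the right is tabulated for all $\ell$ in $O(D)$ time. The second sum costs $O(k)$ for each $\ell$ that we try. By Lemma \ref{lem:generic}(b), a binary search on $\ell$ finds the head. Including the search for the block, the time is $\tO(D+k+d)$ for each $w$.

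Since $d\le\sigma$, combining these costs with Theorem \ref{thm:reduce} gives the following.

\begin{theorem}\label{thm:ds}
Given $\DD$ with at most $2k$ pending updates, a DFS tree from any root can be reported in time
\begin{enumerate}
\item[(i)] $\tO(nk\sigma)$ with random priorities, where $\tau=O(\log^3n)$;
\item[(ii)] $\tO(nk\sigma+nD)$ with blocks, where $\tau=\lceil n/D\rceil$.
\end{enumerate}
The base matrices occupy $O(\tau n^2)$ words and can be computed in $O(\tau n^\omega)$ time.
\end{theorem}

\subsection{Probability of error}\label{sec:prob}

Consider a polynomial number of updates and reports. Define the {\em ideal run} to be the execution in which every zero test is replaced by the true answer to the reachability question it stands for. With random priorities, the ideal run is also given the true head of each entry edge.

The ideal run never looks at the weights. So the graphs and tests that occur in it are independent of the weights, even when the adversary is adaptive. Condition on the ideal run. By Lemma \ref{lem:generic} and a union bound, with high probability part (a) holds for all of its graphs and part (b) holds for all of its tests. With blocks, induction on the steps then shows that the real run coincides with the ideal run. Lemma \ref{lem:bal} uses fresh samples, so it too holds against an adaptive adversary.

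With random priorities, we need in addition that Lemma \ref{lem:iso} holds for every nonempty set $W(v,w)$ in every graph of the sequence. These sets depend only on the graphs. If the updates are fixed in advance, they are polynomially many fixed sets, and another union bound applies.

\section{Fault tolerant DFS Tree}\label{sec:ft}

We use random priorities and take $G$ as the base. Given $U$, we make its $k$ updates the pending ones. Only the current rows $R[y_h,\cdot]$ are missing.

Let $N$ and $N^0$ be the $k\times n$ matrices whose rows are $R[y_h,\cdot]$ and $R^0[y_h,\cdot]$ respectively. Define a $k\times k$ matrix $M$ by $M[g,h]=R^0[y_g,x_h]\alpha_h$. Equation (\ref{eq:R}) says that $N=N^0+MN$. The matrix determinant lemma gives $\det(I-A)=\det(I-A^0)\det(I-M)$, so $I-M$ is invertible. Hence $N=(I-M)^{-1}N^0$.

This takes one inversion and $\lceil n/k\rceil$ products of $k\times k$ matrices, which is $O(nk^{\omega-1})$ time. Theorem \ref{thm:ds}(i) now yields Theorem \ref{thm:batch}. Vertex failures are covered in Section \ref{sec:switch}.

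\section{Fully dynamic DFS}\label{sec:dyn}

We keep the number of pending updates small by overlapped periodic rebuilding, as in \cite{Tho,BCCK}. Let $\mu(n,k)\ge n^2$ be the time needed to multiply an $n\times k$ matrix by a $k\times n$ matrix.

\begin{lemma}\label{lem:rebuild}
For any $k\le n$, the structure $\DD$ can be maintained with at most $2k$ pending updates in $\tO(nk+\tau\mu(n,k)/k)$ worst case time per update.
\end{lemma}
\begin{proof}
Suppose that an update adds $\alpha$ to $A[x,y]$. We first compute the row $R[y,\cdot]$ by (\ref{eq:R}), in $O(nk)$ time, and add it to the stored rows. By the Sherman--Morrison formula, the new inverse $R'$ satisfies
\[R'[z,w]=R[z,w]+\frac{\alpha\,R[z,x]\,R[y,w]}{1-\alpha R[y,x]}.\]
The denominator is nonzero because the new matrix $I-A$ is invertible. For a stored row $z$, every term on the right is available. So all stored rows are updated in $O(nk)$ time.

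Divide the updates into phases of length $k$. We maintain the invariant that at the end of phase $j\ge1$, the base is the graph after $(j-1)k$ updates. At that moment there are $k$ pending updates. We copy them and their stored rows in $O(nk)$ time.

By (\ref{eq:R}) and (\ref{eq:T}), each of the $\tau+1$ matrices of the graph after $jk$ updates equals its base matrix plus the product of a known $n\times k$ matrix and the copied rows. We compute all of them in separate memory in $O(\tau\mu(n,k))$ time, spread evenly over phase $j+1$. During that phase, queries use the old base. When the phase ends, the new matrices become the base, and we discard the $k$ oldest pending updates. The remaining stored rows belong to the current $R$, so they need no change. This restores the invariant.
\end{proof}

By Theorem \ref{thm:ds} and Lemma \ref{lem:rebuild}, an update together with a report takes time
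\begin{align*}
&\tO\big(nk\sigma+\mu(n,k)/k\big)&&\mbox{against an oblivious adversary,}\\
&\tO\big(nk\sigma+nD+(n/D)\,\mu(n,k)/k\big)&&\mbox{against an adaptive adversary.}
\end{align*}

\paragraph{Acyclic graphs.} Write $\mu(n,n^a)=n^{\omega(a)+o(1)}$. The function $\omega(a)$ is convex, and the bounds of Le Gall and Urrutia \cite{LU} imply
\[\omega(0.5286)<2.0572,\qquad\omega(0.70)<2.157,\qquad\omega(0.75)<2.191.\]
In the oblivious case, take $k=n^{0.5286}$. Both terms are then $O(n^{1.529})$.

In the adaptive case, take $k=D=n^{a}$ with $a=0.7248$. Convexity gives $\omega(a)<2.174$. The exponents are $1+a=1.7248$ and $1+\omega(a)-2a<1.7244$, so the time is $O(n^{1.725})$.

\paragraph{Graphs with cycles.} Splitting into square blocks gives $\mu(n,k)/k=O(n^2k^{-0.627})$. In the oblivious case, take $k=(n/\sigma)^{0.615}$. Both terms are then $O(n^2(\sigma/n)^{0.385})$.

In the adaptive case, take $k=(n/\sigma)^{0.762}$ and $D=k\sigma$. The first two terms equal $n^2(\sigma/n)^{0.238}$. The third is $O(n^2(n/\sigma)^{0.238-0.477})$, which is no larger. This completes the proof of Theorem \ref{thm:dyn}.

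\section{Applications}\label{sec:app}

\subsection{Switching vertices}\label{sec:switch}

Suppose that vertices can be made active or inactive. Split each vertex $v$ into $v^-$ and $v^+$, and replace each edge $(u,v)$ by $(u^+,v^-)$. Include the edge $(v^-,v^+)$ exactly when $v$ is active. A switch is now a single edge update. Acyclicity is preserved, and the size of an SCC at most doubles.

Take a DFS tree of the split graph from $s^-$, where $s$ is active. Delete the leaves $v^-$ with $v$ inactive, and contract the edges $(v^-,v^+)$. The result is a DFS tree of the subgraph induced by the active vertices. So Theorems \ref{thm:batch} and \ref{thm:dyn} extend to these updates.

\subsection{Reducible flow graphs}

A flow graph has a root $s$ that reaches every vertex. A vertex $h$ {\em dominates} $v$ if every path from $s$ to $v$ contains $h$. In that case an edge $(v,h)$ is called a {\em back edge}. The flow graph is {\em reducible} if deleting its back edges leaves a DAG $G^\circ$ \cite{HU}. Such a graph may be strongly connected.

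No simple path from $s$ uses a back edge, so $G$ and $G^\circ$ have the same dominators. During a DFS traversal from $s$, the head of a back edge is on the stack whenever its tail is. Hence every DFS tree of $G^\circ$ rooted at $s$ is a DFS tree of $G$.

\begin{lemma}
Let $G$ and $G+e$ be reducible flow graphs with root $s$, where $e=(v,h)$. An edge of $G$ is a back edge in one of these graphs exactly when it is a back edge in the other. The edge $e$ is a back edge exactly when $h$ reaches $v$ in $G^\circ$.
\end{lemma}
\begin{proof}
Domination in $G+e$ implies domination in $G$, so $G^\circ\subseteq(G+e)^\circ$. If the head of an edge reaches its tail in $G^\circ$, that edge must be a back edge of $G+e$, since $(G+e)^\circ$ is acyclic. This applies to every back edge of $G$. It also applies to $e$ if $h$ reaches $v$ in $G^\circ$. Conversely, if $h$ dominates $v$ in $G+e$, then it does so in $G^\circ$, and so it reaches $v$ there.
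\end{proof}

Suppose the graph is a reducible flow graph with root $s$ at all times. By the lemma, each update costs at most one $Reach$ query and one update of the DAG $G^\circ$.

\subsection{Dominator trees}

In a DAG, $R[s,w]-R[s,d]R[d,w]$ is the total weight of the paths from $s$ to $w$ that avoid $d$. As in Lemma \ref{lem:generic}, with high probability it vanishes for a reachable $w$ exactly when $d$ dominates $w$. So domination can be tested in $O(k)$ time, and the argument of Section \ref{sec:prob} covers these tests.

Process the vertices in preorder of the reported DFS tree. Let $v$ be the parent of $w$. Every dominator of $w$ other than $w$ itself dominates $v$. By transitivity, these dominators form a prefix of the path from $s$ to $v$ in the dominator tree built so far. A binary search with jump pointers therefore finds the immediate dominator of $w$ using $O(\log n)$ tests. The additional time is $\tO(nk)$, and we obtain the following.

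\begin{theorem}
In a DAG, or in a reducible flow graph with a fixed root, a DFS tree and the dominator tree can be reported after each edge update in $O(n^{1.529})$ worst case time against an oblivious adversary, and in $O(n^{1.725})$ worst case time against an adaptive adversary. The answers are correct with high probability.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

A DFS tree reveals the vertices reachable from its root, so known reductions for reachability apply. We recall two of them, which explain the form of our results.

\subsection{Edge Updates}
The following reduction is due to Abboud and Vassilevska Williams \cite{AVW}. Given an undirected graph on $n$ vertices, take four copies of its vertex set, and direct a copy of every edge, in both orientations, from each layer to the next. Add a root $s$. For each vertex $v$ in turn, insert an edge from $s$ to the first copy of $v$, inspect the DFS tree, and delete the edge again. The tree contains the fourth copy of $v$ exactly when $v$ lies in a triangle.

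So $O(n^{3-\epsilon})$ preprocessing time and $O(n^{2-\epsilon})$ update time give a truly subcubic algorithm for triangle detection. A combinatorial algorithm with these bounds would refute the combinatorial Boolean matrix multiplication conjecture.

\subsection{Vertex Updates}
The undirected algorithm of \cite{BCCK} also allows a vertex to be inserted with an arbitrary set of neighbors. Represent a Boolean matrix by a DAG with two layers, and insert a root whose out-neighbors encode a vector. The DFS tree then reveals their Boolean product. So $O(n^{2-\epsilon})$ time for such updates would refute the online matrix-vector conjecture \cite{HKNS}.

\section{Conclusion}

A directed form of the components property reduces DFS in a DAG to a near-linear number of queries about reachability in the whole graph. This gives subquadratic worst case update time for DAGs, for reducible flow graphs, and for all directed graphs whose SCCs have at most $n^{1-\epsilon}$ vertices.

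The main remaining case is a graph with an SCC of nearly linear size. There a long stack can cut paths between unvisited vertices, so queries about the whole graph no longer describe what is left to traverse. We also do not know whether $O(n^{1.529})$ time is possible against an adaptive adversary.

\end{document}
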